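\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cI}{\mathcal I}
\newcommand{\cA}{\mathcal A}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}}

\title{A short proof of Gamma-convergence to a non-gradient-flow structure in the Kramers problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Peletier and Schlottke studied a diffusion in a double-well potential with wells of unequal depth. They showed that, as the noise vanishes, its energy-dissipation functional $\Gamma$-converges to the rate functional of a one-way jump process. We give a simpler proof of this theorem under the same assumptions on the potential.

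Compactness and the lower bound follow by inserting explicit test functions into the dual form of the functional. The recovery sequence solves the Fokker-Planck equation tilted by one of these test functions, and the lower bound itself identifies its limit. The proof uses no entropy-dissipation identity, no functional inequality, no change of variables, and no parabolic estimate that is uniform in the noise. It also shows that the bound on the initial energy can be replaced by tightness of the initial data.
\end{abstract}

\noindent\textbf{Keywords.} Kramers problem, $\Gamma$-convergence, irreversible limit, Poisson equation, tilting.

\section{Introduction}

\subsection{Diffusion between wells of unequal depth}

Let $V:\R\to\R$ have a shallow well at $x_a$, a deeper well at $x_b>x_a$, and a barrier between them with top at $x_0$. We consider the limit $\e\to0$ in the equation
\begin{equation}\label{eq:FP}
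\partial_t\rho=\tau_\e\,\partial_x\bigl(\e\,\partial_x\rho+\rho V'\bigr)
\qquad\text{on }Q_T:=[0,T]\times\R .
\end{equation}
The factor
\begin{equation}\label{eq:tau}
\tau_\e:=\frac{2\pi}{\sqrt{V''(x_a)\,|V''(x_0)|}}\;e^{(V(x_0)-V(x_a))/\e}
\end{equation}
is Kramers' approximation of the time needed to leave the shallow well~\cite{Kramers}. On this time scale the mass sits at the two minima, passes from $x_a$ to $x_b$ at unit rate, and does not return. The limiting density and flux should therefore have the form
\begin{equation}\label{eq:two-state}
\rho^z(t):=z(t)\delta_{x_a}+(1-z(t))\delta_{x_b},
\qquad
j^z(t):=-z'(t)\,\one_{(x_a,x_b)}\dd x,
\end{equation}
with $z'=-z$.

\subsection{The variational formulation}

Equation~\eqref{eq:FP} is a Wasserstein gradient flow of the relative entropy
\[
E_\e(\rho):=\int_\R\log\frac{\mathrm d\rho}{\mathrm d\gamma_\e}\dd\rho,
\qquad
\gamma_\e:=\frac{e^{-V/\e}}{Z_\e}\dd x,
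\qquad
Z_\e:=\int_\R e^{-V/\e}\dd x ,
\]
where $E_\e(\rho):=+\infty$ unless $\rho\ll\gamma_\e$. Among all pairs $(\rho,j)$ with $\partial_t\rho+\partial_xj=0$, its solutions are the zeros of the energy-dissipation functional, which formally reads
\[
\cI_\e(\rho,j)=\frac1{2\e\tau_\e}\int_0^T\!\!\int_\R
\frac{\bigl|j+\tau_\e(\e\,\partial_x\rho+\rho V')\bigr|^2}{\rho}\dd x\dd t .
\]

For wells of equal depth the gradient structure survives the limit~\cite{AMPSV,LMPR}. For unequal wells $E_\e$ diverges at every state that charges $x_a$. Peletier and Schlottke~\cite{PS} found that $\cI_\e$ nevertheless has a $\Gamma$-limit, and that this limit does not come from a gradient system. Their theorem is the subject of this paper.

\subsection{Main result---$\Gamma$-convergence of $\cI_\e$}

The set $\CE(0,T)$ of solutions of the continuity equation and its convergence are defined in Section~\ref{s:setup}. For $z^\circ\in[0,1]$ we call initial data \emph{well prepared} if
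\begin{equation}\label{eq:prepared}
\rho_\e(0)\weakto z^\circ\delta_{x_a}+(1-z^\circ)\delta_{x_b}.
\end{equation}

\begin{theorem}[{Main result; cf.~\cite[Th.~1.3]{PS}}]\label{t:main}
Let $V$ satisfy Assumption~\ref{ass:V}.
\begin{enumerate}
\item \emph{Compactness.} Let $(\rho_\e,j_\e)\in\CE(0,T)$ satisfy $\cI_\e(\rho_\e,j_\e)\le C$. Assume that $E_\e(\rho_\e(0))\le C/\e$, or only that the measures $\rho_\e(0)$ are tight. Then along a subsequence $\rho_\e(0)$ has a narrow limit $\rho^\circ$, and $(\rho_\e,j_\e)$ converges for positive times to a pair of the form~\eqref{eq:two-state}. This subsequence converges in $\CE(0,T)$ if and only if $\rho^\circ(\{x_a,x_b\})=1$.
\item \emph{Lower bound.} If $(\rho_\e,j_\e)\to(\rho,j)$ in $\CE(0,T)$ and~\eqref{eq:prepared} holds, then
\[
\liminf_{\e\to0}\cI_\e(\rho_\e,j_\e)\ge\cI_0(\rho,j).
\]
\item \emph{Upper bound.} If $\cI_0(\rho,j)<\infty$, then there are $(\rho_\e,j_\e)\to(\rho,j)$ in $\CE(0,T)$ that satisfy~\eqref{eq:prepared}, $E_\e(\rho_\e(0))\le C/\e$, and $\cI_\e(\rho_\e,j_\e)\to\cI_0(\rho,j)$.
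\end{enumerate}
In particular, $\cI_\e$ $\Gamma$-converges to $\cI_0$ along sequences with~\eqref{eq:prepared}.
\end{theorem}

\begin{remark}
The compactness statement of \cite[Th.~1.3]{PS} is printed without a condition on $\rho^\circ$, but the theorem that it summarizes, \cite[Th.~4.7]{PS}, assumes~\eqref{eq:prepared}. A condition is indeed needed (Remark~\ref{r:layer}), and part~1 gives the exact one. Theorem~\ref{t:main} contains both \cite[Th.~4.7]{PS} and \cite[Th.~5.9]{PS}.
\end{remark}

\subsection{The limiting functional $\cI_0$}

Set $S(a|b):=a\log(a/b)-a+b$ for $a,b>0$, $S(0|b):=b$ for $b\ge0$, and $S:=+\infty$ elsewhere on $\R^2$. If $z:[0,T]\to[0,1]$ is absolutely continuous and $z(0)=z^\circ$, then
\[
\cI_0(\rho^z,j^z):=2\int_0^TS(-z'|z)\dd t .
\]
For all other pairs $\cI_0:=+\infty$. The value $S(0|0)=0$ is left out of the case distinction in~\cite{PS}. It is forced by the stationary solutions $(\gamma_\e,0)$, which have zero cost and converge to the pair with $z\equiv0$.

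The function $S$ is jointly convex and non-negative, and it vanishes only if $a=b$. For every $s\in\R$ it satisfies
\begin{equation}\label{eq:S-identity}
S(a|b)-\bigl[as-b(e^s-1)\bigr]=S(a\,|\,e^sb).
\end{equation}

\subsection{Discussion}

\subsubsection{What becomes simpler}

In~\cite{PS} compactness starts from an entropy-dissipation identity, which is proved with a dual parabolic equation and the Wasserstein chain rule. Concentration on $\{x_a,x_b\}$ is then obtained from localized logarithmic Sobolev inequalities, an entropic concentration bound, and a generalized Poincar\'e inequality. Here an explicit Lyapunov function gives tightness, and concentration is a second application of the lemma that produces the lower bound.

The recovery sequence of~\cite{PS} is built in a stretched coordinate from the optimizer of a cell problem. It requires $\e$-uniform estimates for a degenerating parabolic equation, the identification of two boundary traces, and a transformation back to the original variable. Here we only need the existence of a solution of a linear parabolic equation at fixed $\e$. The passage to the limit is then a consequence of the lower bound and~\eqref{eq:S-identity}.

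\subsubsection{Relation to earlier work}

We know of no proof of the theorem other than that of~\cite{PS}; see also \cite[Ch.~7]{Schlottke}. From~\cite{PS} we keep the test functions $\log(1+\psi(t)\phi_\e(x))$ for the lower bound, the dual description of $\cI_0$, the way the flux is recovered from the density, and the reduction to smooth $z$. All of these are proved again below. Stretched coordinates and cell problems also underlie~\cite{AMPSV,LMPR}, and related Kramers and membrane limits are treated in~\cite{PelSch,FrenzelMielke}.

Test functions that solve a Poisson equation were used for the Kramers problem by Evans and Tabrizian~\cite{EvansTabrizian}, and in metastability by Landim and Seo~\cite{LandimSeo} and Rezakhanlou and Seo~\cite{RezSeo}. Passing to the limit in the nonlinear generator $g\mapsto Lg/g$, with a Lyapunov function to control the tails, is in the spirit of Feng and Kurtz~\cite{FengKurtz}. Kraaij~\cite{Kraaij} gives an abstract $\Gamma$-convergence theory along these lines, based on viscosity solutions.

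Tilted dynamics are a classical tool in large deviations~\cite{KOV}, and they serve as recovery sequences in~\cite{Fathi} and, with a different tilt, in~\cite{PS}. The closest relatives of Section~\ref{s:recovery} concern the stationary Donsker-Varadhan functional. There, invariant measures of tilted processes are used by Landim~\cite{Landim}, Choi~\cite{Choi}, and Kim and Seo~\cite{KimSeo}; the last of these works with measures at which a given test function attains the supremum. Our recovery sequence is a time-dependent counterpart of those measures.

\subsection{Notation}

Throughout, $\e$ runs through an arbitrary sequence tending to zero, and we discard finitely many terms when convenient. The arrow $\weakto$ denotes narrow convergence, that is, convergence against bounded continuous functions. Time-dependent measures are also viewed as measures on $Q_T$, so that $\mathrm d\rho=\rho(t,\mathrm dx)\dd t$. Functions in $C_c^{n,m}(Q_T)$ have $n$ continuous derivatives in $t$ and $m$ in $x$. Their support is compact but may meet $t=0$ and $t=T$. Theorem numbers in~\cite{PS} refer to the arXiv version.

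\section{Elements of the proof}\label{s:elements}

\textit{The dual form of $\cI_\e$.} We use the same rigorous definition as~\cite{PS}.

\begin{definition}\label{d:Ie}
For $(\rho,j)\in\CE(0,T)$ and $b\in C_c^{0,1}(Q_T)$ let
\[
\cA_\e(\rho,j;b):=\int_{Q_T}b\dd j-\e\tau_\e\int_{Q_T}\Bigl(\partial_xb-\frac1\e bV'+\frac12b^2\Bigr)\dd\rho ,
\]
and set $\cI_\e(\rho,j):=\sup_b\cA_\e(\rho,j;b)$.
\end{definition}

\noindent\textit{One inequality.} The generator of the diffusion is
\[
L_\e\phi:=\tau_\e(\e\phi''-V'\phi')=\e\tau_\e\,e^{V/\e}\bigl(e^{-V/\e}\phi'\bigr)' .
\]
We call $g:Q_T\to(0,\infty)$ \emph{admissible} if $g\in C^1(Q_T)$, $\partial_xg\in C_c^{0,1}(Q_T)$, and $g(T,\cdot)=1$. For such $g$ we define
\begin{equation}\label{eq:Lambda}
\Lambda_\e(\rho;g):=-\int_\R\log g(0,\cdot)\dd\rho(0)-\int_{Q_T}\frac{\partial_tg+L_\e g}{g}\dd\rho .
\end{equation}
The choice $b=2\partial_x\log g$ gives $2\Lambda_\e(\rho;g)\le\cI_\e(\rho,j)$ (Lemma~\ref{l:basic}). Three choices of $g$ then yield tightness, concentration, and the lower bound.

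\medskip\noindent\textit{One asymptotic calculation.} The last two choices are built from approximate solutions of $-L_\e\phi=w$, where $w(x_b)=0$. We find that $\phi\approx w(x_a)$ in the left well and $\phi\approx0$ in the right well. For $w(x_a)=1$ this gives the lower bound. For $w(x_a)=0$ the function $\phi$ is uniformly small while $L_\e\phi$ is not, and this rules out mass outside $\{x_a,x_b\}$.

\medskip\noindent\textit{The case of equality.} For each $g$ there is a pair with $2\Lambda_\e=\cI_\e$, namely the solution of the equation tilted by $g$. Equality persists in the limit, and by~\eqref{eq:S-identity} it determines the limiting curve.

\section{Rigorous setup}\label{s:setup}

\subsection{The continuity equation}

\begin{definition}\label{d:CE}
The set $\CE(0,T)$ consists of the pairs $(\rho,j)$ with the following properties. The map $t\mapsto\rho(t)$ is a narrowly continuous curve of probability measures on $\R$. The map $t\mapsto j(t)$ is a measurable family of signed Radon measures with $\int_0^T|j(t)|(K)\dd t<\infty$ for compact $K$, defined up to null sets of times. Finally,
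\begin{equation}\label{eq:CE}
\int_{Q_T}\partial_t\varphi\dd\rho+\int_{Q_T}\partial_x\varphi\dd j+\int_\R\varphi(0,\cdot)\dd\rho(0)=0
\end{equation}
for all $\varphi\in C_c^1(Q_T)$ with $\varphi(T,\cdot)=0$.
\end{definition}

\begin{definition}\label{d:conv}
We write $(\rho_\e,j_\e)\to(\rho,j)$ in $\CE(0,T)$ if $\rho_\e(0)\weakto\rho(0)$ on $\R$, $\rho_\e\weakto\rho$ on $Q_T$, and
\begin{equation}\label{eq:conv-j}
\int_{Q_T}\varphi\dd j_\e\to\int_{Q_T}\varphi\dd j
\qquad\text{for all }\varphi\in C_c^{1,0}(Q_T)\text{ with }\varphi(T,\cdot)=0 .
\end{equation}
We speak of convergence \emph{for positive times} if $\rho_\e\weakto\rho$ on $Q_T$ and~\eqref{eq:conv-j} holds for those $\varphi$ that also vanish at $t=0$.
\end{definition}

\begin{remark}
Condition~\eqref{eq:conv-j} is the flux convergence of \cite[Th.~4.7]{PS}. In \cite[Def.~3.2]{PS} fluxes are tested only against derivatives $\partial_x\varphi$. By~\eqref{eq:CE} that weaker condition follows from the two narrow convergences, and it determines the limiting flux only up to a term $c(t)\dd x$. Our compactness and recovery statements therefore imply those for the weaker notion. The lower bound carries over as well, once fluxes are identified modulo such terms, because Theorem~\ref{t:lower} assumes no convergence of $j_\e$.
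\end{remark}

\subsection{The basic inequality}

The only property of $V$ needed here is $|V'(x)|\le C(1+|x|)$, which follows from Assumption~\ref{ass:V} below.

\begin{lemma}\label{l:basic}
Let $(\rho,j)\in\CE(0,T)$ with $\cI_\e(\rho,j)<\infty$. Then~\eqref{eq:CE} holds for every $\varphi\in C^1(Q_T)$ such that $\varphi(T,\cdot)=0$ and $\partial_x\varphi$ has compact support. Moreover, for admissible $g$,
\begin{equation}\label{eq:basic}
2\Lambda_\e(\rho;g)=\cA_\e(\rho,j;2\partial_x\log g)\le\cI_\e(\rho,j).
\end{equation}
\end{lemma}

\begin{proof}
Both $\varphi$ and $\partial_t\varphi$ are bounded. Take $\zeta\in C_c^\infty(\R)$ with $\zeta=1$ on $[-1,1]$, put $\zeta_R:=\zeta(\cdot/R)$, and apply~\eqref{eq:CE} to $\varphi\zeta_R$. As $R\to\infty$ we obtain~\eqref{eq:CE} for $\varphi$, provided that $\int b_R\dd j\to0$, where $b_R:=\varphi\zeta_R'$.

The functions $b_R$, $\partial_xb_R$, and $b_RV'$ are bounded uniformly in $R\ge1$ and vanish for $|x|<R$. Hence the $\rho$-integral in $\cA_\e(\rho,j;\lambda b_R)$ tends to zero, and
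\[
\limsup_{R\to\infty}\ \lambda\int_{Q_T}b_R\dd j\le\cI_\e(\rho,j)\qquad\text{for every }\lambda\in\R .
\]
This forces $\int b_R\dd j\to0$.

For $b=2\partial_x\log g$ we have $\e\tau_\e(\partial_xb-bV'/\e+b^2/2)=2L_\e g/g$. Together with~\eqref{eq:CE} for $\varphi=\log g$ this gives~\eqref{eq:basic}.
\end{proof}

\section{Compactness and lower bound}

The hypotheses on the potential are those of \cite[Ass.~4.1]{PS}.

\begin{assumption}\label{ass:V}
$V\in C^2(\R)$, and there are points $x_a<x_{c\ell}<x_0<x_{cr}<x_{b-}<x_b<x_{b+}$ and constants $0<\alpha\le A$ such that
\begin{enumerate}
\item $\{V\le0\}=\{x_a\}\cup[x_{b-},x_{b+}]$ and $V(x_b)=\min V<0$;
\item $V<V(x_0)$ on $(x_a,x_b)\setminus\{x_0\}$, and $V''(x_0)<0$;
\item $\alpha\le V''\le A$ on $(-\infty,x_{c\ell}]\cup[x_{cr},\infty)$.
\end{enumerate}
\end{assumption}

It follows that $V(x_a)=0<V(x_0)$, and that $V$ is strictly decreasing on $(-\infty,x_a]$ and on $[x_{b-},x_b]$ and strictly increasing on $[x_b,\infty)$. In addition $V''$ is bounded, $|V'|\ge\alpha$ outside $[x_a-1,x_b+1]$, and $V$ grows quadratically. Laplace's method gives
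\begin{equation}\label{eq:gamma}
\gamma_\e\weakto\delta_{x_b}\qquad\text{and}\qquad\e\log Z_\e\to-V(x_b).
\end{equation}

\subsection{The Poisson equation}

\begin{lemma}\label{l:Poisson}
Let $w\in C_c(\R)$ with $w(x_b)=0$. There are $\phi_\e\in C^2(\R)$ with compactly supported derivative, and $h_\e:\R\to[0,1]$, such that
\[
\|L_\e\phi_\e+w\|_\infty\to0
\qquad\text{and}\qquad
\|\phi_\e-w(x_a)h_\e\|_\infty\to0 .
\]
Uniformly on fixed neighbourhoods of $x_a$ and of $x_b$, the functions $h_\e$ converge to $1$ and to $0$, respectively.
\end{lemma}

\begin{proof}
Fix $0\le\chi\in C_c(\R)$ with $\chi(x_b)=1$. Choose $R$ such that $(-R,R)$ contains $x_a$ and the supports of $w$ and $\chi$. Put
\[
w_\e:=w-\frac{\int w\dd\gamma_\e}{\int\chi\dd\gamma_\e}\,\chi,
\qquad
\phi_\e(x):=\frac1{\e\tau_\e}\int_x^{x_b}\!\int_{-\infty}^ye^{(V(y)-V(\xi))/\e}\,w_\e(\xi)\dd\xi\dd y .
\]
Then $L_\e\phi_\e=-w_\e$, and $w_\e\to w$ uniformly by~\eqref{eq:gamma}. Since $\int w_\e\dd\gamma_\e=0$, the inner integral $\int_{-\infty}^y$ may be replaced by $-\int_y^\infty$. In particular $\phi_\e'=0$ outside $[-R,R]$. Making this replacement for $y>x_b$, we obtain
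\begin{equation}\label{eq:phi-k}
\phi_\e(x)=\int_{\Delta_x}w_\e(\xi)\dd k_\e,
\qquad
\mathrm dk_\e:=\frac1{\e\tau_\e}e^{(V(y)-V(\xi))/\e}\dd\xi\dd y ,
\end{equation}
where $\Delta_x$ consists of those points of
\[
\Delta:=\{(\xi,y):-R\le\xi\le y\le x_b\ \text{ or }\ x_b\le y\le\xi\le R\}
\]
for which $y$ lies between $x$ and $x_b$.

On $\Delta$ the exponent $V(y)-V(\xi)$ is maximal only at $(\xi,y)=(x_a,x_0)$. Indeed, for $y\notin(x_a,x_{b-})$ it is at most $0$, by the monotonicity of $V$ and the fact that $V\ge0$ to the left of $x_{b-}$. For $y\in(x_a,x_{b-})$ we have $V(y)\le V(x_0)$ and $V(\xi)\ge V(x_a)$, with equality only for $y=x_0$ and $\xi=x_a$, respectively.

This maximum is interior and non-degenerate. By Laplace's method (Lemma~\ref{l:Laplace}) and the definition~\eqref{eq:tau} of $\tau_\e$,
\[
k_\e\weakto\delta_{(x_a,x_0)}\qquad\text{on }\Delta .
\]
Set $h_\e(x):=k_\e(\Delta_x)/k_\e(\Delta)$. For every $\delta>0$ this converges uniformly to $1$ on $(-\infty,x_0-\delta]$ and to $0$ on $[x_0+\delta,\infty)$. Finally, by~\eqref{eq:phi-k},
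\[
\|\phi_\e-w(x_a)h_\e\|_\infty\le\int_\Delta|w_\e(\xi)-w(x_a)|\dd k_\e+|w(x_a)|\,|k_\e(\Delta)-1|\to0 .\qedhere
\]
\end{proof}

\subsection{The test functions $g^f_\e$}

Fix one $w\in C_c(\R)$ with $w(x_a)=1$ and $w(x_b)=0$, and let $\phi_\e$ be given by Lemma~\ref{l:Poisson}. For $f$ in $\mathcal F:=\{f\in C^1([0,T]):f(T)=0\}$ we define
\[
g_\e^f(t,x):=1+\bigl(e^{-f(t)}-1\bigr)\phi_\e(x).
\]

\begin{lemma}\label{l:test}
Let $f\in\mathcal F$. For small $\e$ the function $g^f_\e$ is admissible, and $\Lambda_\e(\rho;g_\e^f)$ is bounded uniformly in $\e$ and $\rho$. If $\rho_\e\weakto\rho^z$ on $Q_T$ for a measurable $z:[0,T]\to[0,1]$, and~\eqref{eq:prepared} holds, then
\begin{equation}\label{eq:limit-Lambda}
\Lambda_\e(\rho_\e;g^f_\e)\to z^\circ f(0)+\int_0^Tz\,\bigl(f'-e^f+1\bigr)\dd t .
\end{equation}
If $f(0)=0$, then~\eqref{eq:prepared} is not needed and the first term is absent.
\end{lemma}

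\begin{proof}
Up to a uniformly small error, $g^f_\e$ is the convex combination $(1-h_\e)+h_\e e^{-f}$. It is therefore bounded and bounded away from zero, uniformly in $\e$. Hence it is admissible, and both integrands in~\eqref{eq:Lambda} are uniformly bounded.

Near $x_a$ and $x_b$ these integrands converge uniformly to continuous functions. The limit of $-\log g_\e^f(0,\cdot)$ is $f(0)$ at $x_a$ and $0$ at $x_b$. The limit of
\[
-\frac{\partial_tg_\e^f+L_\e g_\e^f}{g_\e^f}
=\frac{f'e^{-f}\phi_\e-(e^{-f}-1)L_\e\phi_\e}{1+(e^{-f}-1)\phi_\e}
\]
is $f'+1-e^f$ at $x_a$ and $0$ at $x_b$. The mass away from these two points tends to zero, and~\eqref{eq:limit-Lambda} follows. If $f(0)=0$, then $\log g^f_\e(0,\cdot)$ vanishes identically.
\end{proof}

When $z$ is absolutely continuous, the right-hand side of~\eqref{eq:limit-Lambda} equals
\begin{equation}\label{eq:by-parts}
\bigl(z^\circ-z(0)\bigr)f(0)+\int_0^T\bigl[-z'f-z(e^f-1)\bigr]\dd t .
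\end{equation}

\subsection{Statement and proof}

\begin{theorem}[Compactness and lower bound]\label{t:lower}
Let $(\rho_\e,j_\e)\in\CE(0,T)$ satisfy $\cI_\e(\rho_\e,j_\e)\le C$, and let the measures $\rho_\e(0)$ be tight. Then there are a subsequence and an absolutely continuous, non-increasing $z:[0,T]\to[0,1]$ such that $\rho_\e(0)$ has a narrow limit $\rho^\circ$, $(\rho_\e,j_\e)\to(\rho^z,j^z)$ for positive times, and
\begin{equation}\label{eq:lower}
2\int_0^TS(-z'|z)\dd t\le\liminf_{\e\to0}\cI_\e(\rho_\e,j_\e).
\end{equation}
If $\rho^\circ=z^\circ\delta_{x_a}+(1-z^\circ)\delta_{x_b}$, then $z(0)=z^\circ$ and the convergence holds in $\CE(0,T)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:basic}, $\Lambda_\e(\rho_\e;g)\le C/2$ for every admissible $g$.

\step{Step 1: Tightness.}
Let $K:=[x_a-1,x_b+1]$ and $M>\max_KV+2V(x_0)$. The function $U_\e:=e^{(V-M)/(2\e)}$ satisfies
\[
L_\e U_\e=\tau_\e U_\e\Bigl(\frac{V''}2-\frac{|V'|^2}{4\e}\Bigr).
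\]
Outside $K$ this is negative for small $\e$. On $K$ we have $\tau_\e U_\e\to0$ uniformly, by the choice of $M$. Therefore $\sup_\R(L_\e U_\e)_+\to0$.

For $N>1$ let $\Theta(u):=N-(N-1)(1-u)_+^3$. On $[0,\infty)$ this function is $C^2$, concave, and non-decreasing, with $\Theta(0)=1$ and $\Theta=N$ on $[1,\infty)$. Hence $g:=\Theta(U_\e)^{1-t/T}$ is admissible. Each power $\Theta^{1-t/T}$ is concave and at least $1$, with derivative in $[0,3N]$. The chain rule then gives $L_\e g/g\le3N\sup_\R(L_\e U_\e)_+\to0$, and so
\[
\frac1T\int_{Q_T}\log\Theta(U_\e)\dd\rho_\e\le\frac C2+\int_\R\log\Theta(U_\e)\dd\rho_\e(0)+o(1).
\]
The function $\log\Theta(U_\e)$ takes values in $[0,\log N]$, equals $\log N$ on $\{V\ge M\}$, and tends to zero uniformly on $\{V\le M-1\}$. Consequently
\[
\limsup_{\e\to0}\frac1T\rho_\e\bigl([0,T]\times\{V\ge M\}\bigr)
\le\frac C{2\log N}+\sup_\e\rho_\e\bigl(0,\{V>M-1\}\bigr).
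\]
Letting $N\to\infty$ and then $M\to\infty$ shows that $\rho_\e$ is tight on $Q_T$. We pass to a subsequence with $\rho_\e(0)\weakto\rho^\circ$ and $\rho_\e\weakto\rho_0$. The time marginal of $\rho_0$ is Lebesgue measure.

\step{Step 2: Concentration.}
Apply Lemma~\ref{l:Poisson} to any $\tilde w\in C_c(\R)$ with $\tilde w(x_a)=\tilde w(x_b)=0$. The resulting functions satisfy $\tilde\phi_\e\to0$ and $L_\e\tilde\phi_\e\to-\tilde w$ uniformly. Thus $g_\e:=1+(T-t)\tilde\phi_\e$ is admissible for small $\e$, and
\[
\int_{Q_T}(T-t)\,\tilde w(x)\dd\rho_0=\lim_{\e\to0}\Lambda_\e(\rho_\e;g_\e)\le\frac C2 .
\]
The same bound holds for all real multiples of $\tilde w$, so the integral vanishes. Therefore $\rho_0$ is carried by $[0,T]\times\{x_a,x_b\}$, which means that $\rho_0=\rho^z$ for some measurable $z:[0,T]\to[0,1]$.

\step{Step 3: Lower bound.}
Put $\kappa:=\frac12\liminf\cI_\e(\rho_\e,j_\e)$. By~\eqref{eq:basic} and Lemma~\ref{l:test},
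\[
\int_0^Tz\,(f'-e^f+1)\dd t\le\kappa\qquad\text{for all }f\in C_c^1((0,T)).
\]
By the duality Lemma~\ref{l:duality}, $z$ has an absolutely continuous, non-increasing representative that satisfies~\eqref{eq:lower}.

If~\eqref{eq:prepared} holds, then in the same way~\eqref{eq:by-parts} is at most $\kappa$ for every $f\in\mathcal F$. Taking $f(t)=\lambda(1-nt)_+^2$ and letting $n\to\infty$ gives $\lambda(z^\circ-z(0))\le\kappa$ for all $\lambda\in\R$. Hence $z(0)=z^\circ$.

\step{Step 4: The flux.}
Let $\varphi\in C_c^{1,0}(Q_T)$ with $\varphi(T,\cdot)=0$, and put $\Phi(t,x):=\int_{-\infty}^x\varphi(t,\xi)\dd\xi$. By Lemma~\ref{l:basic},
\begin{align*}
\int_{Q_T}\varphi\dd j_\e
&=-\int_{Q_T}\partial_t\Phi\dd\rho_\e-\int_\R\Phi(0,\cdot)\dd\rho_\e(0)\\
&\to-\int_{Q_T}\partial_t\Phi\dd\rho^z-\int_\R\Phi(0,\cdot)\dd\rho^\circ\\
&=\int_{Q_T}\varphi\dd j^z+\int_\R\Phi(0,\cdot)\dd\bigl(\rho^z(0)-\rho^\circ\bigr).
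\end{align*}
The last line is an integration by parts in time, and the same calculation shows that $(\rho^z,j^z)\in\CE(0,T)$. The final term vanishes if $\varphi(0,\cdot)=0$, and also if $\rho^\circ=\rho^z(0)$. This proves both convergence statements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}, parts 1 and 2]
The entropy inequality $\int G\dd\rho\le E_\e(\rho)+\log\int e^G\dd\gamma_\e$ with $G=V/(2\e)$ gives
\[
\int_\R V\dd\rho_\e(0)\le2\e E_\e(\rho_\e(0))+2\e\log(Z_{2\e}/Z_\e).
\]
By~\eqref{eq:gamma}, the bound $E_\e(\rho_\e(0))\le C/\e$ therefore implies tightness of $\rho_\e(0)$. Part~1 now follows from Theorem~\ref{t:lower}, apart from the necessity of $\rho^\circ(\{x_a,x_b\})=1$. For this, note that a limit $(\rho,j)$ in $\CE(0,T)$ has $\rho(t)=\rho^z(t)$ for almost all $t$. By continuity, $\rho^\circ=\rho(0)=\rho^z(0)$.

For part~2 we may assume that the lower limit is finite, and pass to a subsequence that realizes it. Theorem~\ref{t:lower} and the uniqueness of limits give $(\rho,j)=(\rho^z,j^z)$ with $z(0)=z^\circ$, and~\eqref{eq:lower} is the claim.
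\end{proof}

\section{Recovery sequence}\label{s:recovery}

\subsection{The tilted equation}

Adding the drift $\e\tau_\e\beta$ to~\eqref{eq:FP} produces a pair for which the supremum in Definition~\ref{d:Ie} is attained at $\beta$.

\begin{lemma}\label{l:tilt}
Fix $\e>0$, $\beta\in C_c^{0,1}(Q_T)$, and a probability measure $u^\circ\gamma_\e$ with $u^\circ\in L^2(\gamma_\e)$. There is a pair $(\rho,j)\in\CE(0,T)$ with $\rho(0)=u^\circ\gamma_\e$ and
\[
\cI_\e(\rho,j)=\cA_\e(\rho,j;\beta)<\infty .
\]
\end{lemma}

\begin{proof}
We apply Lions' existence theorem (Lemma~\ref{l:Lions}) with $H=L^2(\gamma_\e)$, $W=\{v\in H:v'\in H\}$, and
\[
a(t;u,v):=\e\tau_\e\int_\R\bigl(u'-\beta(t,\cdot)u\bigr)v'\dd\gamma_\e .
\]
Its hypotheses hold because $\beta$ is bounded. Let $u$ be the solution with $u(0)=u^\circ$. Testing with $v=1$ shows that $\int u\dd\gamma_\e=1$ at all times. Testing with $v=\min(u,0)$ gives, by the usual chain rule,
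\[
\frac12\frac{\mathrm d}{\mathrm dt}\|v\|_H^2=-a(t;v,v)\le C_\e\|v\|_H^2 ,
\]
so that $u\ge0$ by Gronwall's lemma. Hence
\[
\rho:=u\gamma_\e,\qquad j:=\e\tau_\e(\beta u-\partial_xu)\gamma_\e
\]
defines an element of $\CE(0,T)$. For $b\in C_c^{0,1}(Q_T)$ an integration by parts in $x$ gives
\[
\cA_\e(\rho,j;b)=\e\tau_\e\int_{Q_T}\Bigl(\beta b-\frac12b^2\Bigr)\dd\rho ,
\]
and this is maximal at $b=\beta$.
\end{proof}

\begin{remark}\label{r:layer}
Take $\beta=0$ and let $\rho_\e(0)$ be uniform on $[x_b+1,x_b+2]$. Then $\cI_\e(\rho_\e,j_\e)=0$ and $E_\e(\rho_\e(0))\le C/\e$. By part~1 of Theorem~\ref{t:main}, no subsequence converges in $\CE(0,T)$. The two bounds alone therefore do not exclude a jump at $t=0$.
\end{remark}

\subsection{Proof of the upper bound}

\begin{proof}[Proof of Theorem~\ref{t:main}, part 3]
Let $(\rho,j)=(\rho^z,j^z)$ with $z(0)=z^\circ$ and $\int_0^TS(-z'|z)\dd t<\infty$.

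\step{Step 1: Initial data.}
With $m_\e:=\gamma_\e((-\infty,x_0))$, set
\[
u^\circ_\e:=\frac{z^\circ}{m_\e}\one_{(-\infty,x_0)}+1-z^\circ .
\]
On $(-\infty,x_0]$ the potential is minimal only at $x_a$, where it vanishes. Laplace's method and~\eqref{eq:gamma} show that the probability measures $u_\e^\circ\gamma_\e$ satisfy~\eqref{eq:prepared}, and that $\e\log m_\e\to V(x_b)$. Since $u^\circ_\e\le1/m_\e$, we have $E_\e(u^\circ_\e\gamma_\e)\le-\log m_\e\le C/\e$. All pairs below start from these data.

\step{Step 2: Smooth rates.}
First suppose that $z$ is the function
\[
z_f(t):=z^\circ\exp\Bigl(-\int_0^te^{f(s)}\dd s\Bigr)\qquad\text{for some }f\in\mathcal F .
\]
Let $(\rho_\e,j_\e)$ be given by Lemma~\ref{l:tilt} with $\beta=2\partial_x\log g^f_\e$. By~\eqref{eq:basic},
\[
\cI_\e(\rho_\e,j_\e)=2\Lambda_\e(\rho_\e;g_\e^f),
\]
and this is bounded by Lemma~\ref{l:test}. By Theorem~\ref{t:lower}, every subsequence has a further subsequence that converges in $\CE(0,T)$ to some $(\rho^{\bar z},j^{\bar z})$ with $\bar z(0)=z^\circ$. Along it, \eqref{eq:lower}, \eqref{eq:limit-Lambda}, and~\eqref{eq:by-parts} give
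\begin{equation}\label{eq:key}
2\int_0^TS(-\bar z'|\bar z)\dd t\le\lim_{\e\to0}\cI_\e(\rho_\e,j_\e)
=2\int_0^T\bigl[-\bar z'f-\bar z(e^f-1)\bigr]\dd t .
\end{equation}
By~\eqref{eq:S-identity} this says that $\int_0^TS(-\bar z'|e^f\bar z)\dd t\le0$. Therefore $\bar z'=-e^f\bar z$, so that $\bar z=z_f$, and equality holds in~\eqref{eq:key}. The limit does not depend on the subsequence, and so
\[
(\rho_\e,j_\e)\to(\rho^{z_f},j^{z_f})
\qquad\text{and}\qquad
\cI_\e(\rho_\e,j_\e)\to\cI_0(\rho^{z_f},j^{z_f}).
\]

\step{Step 3: General rates.}
We claim that there are $f_n\in\mathcal F$ such that $z_n:=z_{f_n}$ converges uniformly to $z$ and
\begin{equation}\label{eq:dense}
\limsup_{n\to\infty}\int_0^TS(-z_n'|z_n)\dd t\le\int_0^TS(-z'|z)\dd t .
\end{equation}
Finite cost implies $z'\le0$. If $z^\circ=0$, then $z\equiv0$ and any $f_n$ will do. Otherwise, replacing $z$ by $(1-\delta)z+\delta z^\circ e^{-t}$ changes it by at most $\delta$. This does not increase the cost, because $S$ is convex and $z^\circ e^{-t}$ has cost zero. We may therefore assume that $z$ and $-z'$ are bounded away from zero.

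The rate $r:=-z'/z$ is then positive, and both $r$ and $\sigma:=S(r|1)$ belong to $L^1(0,T)$. For $t>T$ set $r:=1$ and $\sigma:=0$. With smooth probability densities $\omega_n$ supported in $(0,1/n)$, define
\[
r_n(t):=\int r(t+s)\,\omega_n(s)\dd s,
\qquad
\sigma_n(t):=\int\sigma(t+s)\,\omega_n(s)\dd s .
\]
The function $r_n$ is smooth and positive with $r_n(T)=1$, so that $f_n:=\log r_n\in\mathcal F$. Since $r_n\to r$ in $L^1(0,T)$, the functions $z_n$ converge uniformly to $z$. Since also $\sigma_n\to\sigma$ in $L^1(0,T)$, Jensen's inequality gives
\[
\int_0^TS(-z_n'|z_n)\dd t=\int_0^Tz_n\,S(r_n|1)\dd t\le\int_0^Tz_n\sigma_n\dd t\to\int_0^Tz\sigma\dd t .
\]
This is~\eqref{eq:dense}.

\step{Step 4: Conclusion.}
Apply Step~2 to each $f_n$. Narrow convergence on $Q_T$ is metrizable, so a diagonal argument yields pairs with $\rho_\e(0)=u_\e^\circ\gamma_\e$, $\rho_\e\weakto\rho^z$, and $\limsup\cI_\e(\rho_\e,j_\e)\le\cI_0(\rho^z,j^z)$. Their fluxes converge to $j^z$ by Step~4 of the proof of Theorem~\ref{t:lower}. Part~2 of Theorem~\ref{t:main} then shows that $\cI_\e(\rho_\e,j_\e)\to\cI_0(\rho^z,j^z)$.
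\end{proof}

\appendix
\section{Auxiliary results}

\subsection{Duality for $S$}

The following fact is standard; compare \cite[Lemma~4.11]{PS}.

\begin{lemma}\label{l:duality}
Let $z:(0,T)\to[0,1]$ be measurable and $\kappa<\infty$. Suppose that
\[
\int_0^Tz\,(f'-e^f+1)\dd t\le\kappa\qquad\text{for all }f\in C_c^1((0,T)).
\]
Then $z$ has a non-increasing representative that is absolutely continuous on $[0,T]$, and $\int_0^TS(-z'|z)\dd t\le\kappa$.
\end{lemma}

\begin{proof}
Taking $f=-\lambda\varphi$ with $\varphi\ge0$ and letting $\lambda\to\infty$ gives $\int z\varphi'\dd t\ge0$. Hence $q:=-z'$ is a non-negative measure on $(0,T)$, which is finite because $z$ is bounded. The hypothesis now reads
\[
\int f\dd q-\int(e^f-1)\,z\dd t\le\kappa .
\]
It extends to bounded Borel functions $f$, since each of them is the $(q+\mathrm dt)$-almost everywhere limit of a uniformly bounded sequence in $C_c^1((0,T))$.

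If $\int_Bz\dd t=0$, then $f=\lambda\one_B$ with $\lambda\to\infty$ shows that $q(B)=0$. Thus $q=rz\dd t$ for some $r\ge0$, and $z$ is absolutely continuous. Finally, let $f_n$ be $\log r$ truncated at $\pm n$. The functions $z\,(rf_n-e^{f_n}+1)$ are non-negative and converge to $zS(r|1)=S(-z'|z)$. Fatou's lemma completes the proof.
\end{proof}

\subsection{Two classical results}

\begin{lemma}[{Laplace's method; see e.g.~\cite[Ch.~IX]{Wong}}]\label{l:Laplace}
Let $\Delta\subset\R^2$ be compact and let $G\in C^2(\R^2)$. Suppose that $G$ attains its maximum over $\Delta$ only at an interior point $p$, and that $\nabla^2G(p)$ is negative definite. Then, narrowly on $\Delta$,
\[
\frac{\sqrt{\det\nabla^2G(p)}}{2\pi\e}\;e^{(G-G(p))/\e}\dd\xi\dd y\ \weakto\ \delta_p\qquad\text{as }\e\to0 .
\]
\end{lemma}

\begin{lemma}[{J.-L.~Lions; see~\cite[Th.~10.9]{Brezis}}]\label{l:Lions}
Let $W\subset H\subset W'$ be separable Hilbert spaces with dense continuous embeddings. Let $a(t;\cdot,\cdot)$ be bilinear forms on $W$, measurable in $t$, such that for some $c,C>0$
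\[
|a(t;u,v)|\le C\|u\|_W\|v\|_W
\qquad\text{and}\qquad
a(t;v,v)\ge c\|v\|_W^2-C\|v\|_H^2 .
\]
For each $u^\circ\in H$ there is a unique $u\in L^2(0,T;W)\cap C([0,T];H)$ with $\partial_tu\in L^2(0,T;W')$ and $u(0)=u^\circ$ such that $\langle\partial_tu,v\rangle+a(t;u,v)=0$ for almost every $t$ and all $v\in W$.
\end{lemma}

\begin{thebibliography}{99}\small

\bibitem{AMPSV} S.~Arnrich, A.~Mielke, M.~A. Peletier, G.~Savar\'e, and M.~Veneroni. Passing to the limit in a Wasserstein gradient flow: from diffusion to reaction. \emph{Calc. Var. Partial Differential Equations} 44 (2012), 419--454.

\bibitem{Brezis} H.~Brezis. \emph{Functional Analysis, Sobolev Spaces and Partial Differential Equations}. Springer, 2011.

\bibitem{Choi} K.~Choi. A $\Gamma$-convergence of level-two large deviation for metastable systems: the case of zero-range processes. arXiv:2405.10631.

\bibitem{EvansTabrizian} L.~C. Evans and P.~R. Tabrizian. Asymptotics for scaled Kramers--Smoluchowski equations. \emph{SIAM J. Math. Anal.} 48 (2016), 2944--2961.

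\bibitem{Fathi} M.~Fathi. A gradient flow approach to large deviations for diffusion processes. arXiv:1405.3910.

\bibitem{FengKurtz} J.~Feng and T.~G. Kurtz. \emph{Large Deviations for Stochastic Processes}. American Mathematical Society, 2006.

\bibitem{FrenzelMielke} T.~Frenzel and A.~Mielke. From diffusion to transmission via EDP-convergence: a paradigmatic multiscale limit. arXiv:2607.11478.

\bibitem{KimSeo} D.~Kim and I.~Seo. Gamma expansions of level two large deviation rate functionals for metastable diffusions. arXiv:2610.22117.

\bibitem{KOV} C.~Kipnis, S.~Olla, and S.~R.~S. Varadhan. Hydrodynamics and large deviation for simple exclusion processes. \emph{Comm. Pure Appl. Math.} 42 (1989), 115--137.

\bibitem{Kraaij} R.~C. Kraaij. Gamma convergence on path-spaces via convergence of viscosity solutions of Hamilton-Jacobi equations. arXiv:1905.08785.

\bibitem{Kramers} H.~A. Kramers. Brownian motion in a field of force and the diffusion model of chemical reactions. \emph{Physica} 7 (1940), 284--304.

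\bibitem{Landim} C.~Landim. Metastability from the large deviations point of view: a $\Gamma$-expansion of the level two large deviations rate functional of non-reversible finite-state Markov chains. arXiv:2209.11532.

\bibitem{LandimSeo} C.~Landim and I.~Seo. Metastability of one-dimensional, non-reversible diffusions with periodic boundary conditions. arXiv:1710.06672.

\bibitem{LMPR} M.~Liero, A.~Mielke, M.~A. Peletier, and D.~R.~M. Renger. On microscopic origins of generalized gradient structures. \emph{Discrete Contin. Dyn. Syst. Ser. S} 10 (2017), 1--35.

\bibitem{PelSch} M.~A. Peletier and A.~Schlichting. Cosh gradient systems and tilting. arXiv:2203.05435.

\bibitem{PS} M.~A. Peletier and M.~C. Schlottke. Gamma-convergence of a gradient-flow structure to a non-gradient-flow structure. arXiv:2105.03401.

\bibitem{RezSeo} F.~Rezakhanlou and I.~Seo. Scaling limit of small random perturbation of dynamical systems. arXiv:1812.02069.

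\bibitem{Schlottke} M.~C. Schlottke. \emph{Large Deviations of Irreversible Processes}. PhD thesis, arXiv:2109.09211.

\bibitem{Wong} R.~Wong. \emph{Asymptotic Approximations of Integrals}. SIAM, 2001.

\end{thebibliography}
\end{document}
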